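\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\title{The number of cliques in graphs with a forbidden clique subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox and Wei showed that an $n$-vertex graph with no $K_t$-minor has at most $3^{2t/3+o(t)}n$ cliques. They conjectured that the same bound holds under the much weaker assumption that the graph has no $K_t$-subdivision. We prove this conjecture. The exponential constant is best possible. The proof reveals a random clique at a different speed at each vertex, and uses the outcome to build the branch set of a subdivision.
\end{abstract}

\section{Introduction}

Zykov \cite{Zy} determined the largest number of cliques in a $K_t$-free graph of given order. If $K_t$ is forbidden as a minor, the number of cliques is linear in the number $n$ of vertices \cite{NSTW,RW}, and Wood \cite{Wo} asked whether it is at most exponential in $t$. Lee and Oum \cite{LO} showed that it is. Fox and Wei \cite{FW1} then found the sharp bound $3^{2t/3+o(t)}n$, and Shi and Wei \cite{SW} went on to count cliques of a given order.

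A \emph{$K_t$-subdivision} consists of $t$ branch vertices joined in pairs by internally disjoint paths. Forbidding it is much less restrictive than forbidding a $K_t$-minor. For instance, the average degree can be of order $t^2$ rather than $t\sqrt{\log t}$, and this order is the largest possible by theorems of Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS}. Even so, Lee and Oum \cite{LO} proved that such graphs have at most $2^{5t+o(t)}n$ cliques. Fox and Wei \cite{FW2} lowered the constant $5$ to $1.817$. In both \cite{FW1} and \cite{FW2} they conjectured that the right constant is $\frac23\log_23\approx1.0566$, as for minors. We confirm this.

\begin{thm}\label{main}
Every $n$-vertex graph with no $K_t$-subdivision has at most $3^{2t/3+o(t)}n$ cliques.
\end{thm}

Wood's construction, a disjoint union of complements of perfect matchings on $2\lceil2t/3\rceil-2$ vertices, shows that this is tight for $n\ge4t/3$ (see \cite{FW1}). Theorem \ref{main} also implies the bound for minors.

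We work in the complement. Let $i(F)$ be the number of independent sets of a graph $F$, and let $e(T)$ be the number of edges inside a vertex set $T$. As observed in \cite{FW2}, if $F$ is sparse and has $N$ vertices, then $T$ is the branch set of a clique subdivision in the complement of $F$ once $e(T)$ is a little below $N-|T|$. Theorem \ref{main} thus reduces to the next result. Throughout, $L=\frac23\ln3=0.73240\ldots$.

\begin{thm}\label{sparse}
Fix $\Delta$ and $0<\eps<1/2$, and let $N$ be large. Let $F$ be a graph with $N$ vertices and maximum degree at most $\Delta$, and let $t$ be a positive integer with $\ln i(F)\ge Lt+\eps N$. Then some set $T$ of $t$ vertices is independent or has $e(T)\le N-t-\eps N$.
\end{thm}

For $0<\alpha\le L/2$ we always write $\omega=L-\alpha$ and $d=\omega/\alpha$, and we put
\[
f_\alpha(T)=\alpha N+\omega|T|-\alpha e(T)=L|T|+\alpha\bigl(N-|T|-e(T)\bigr).
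\]
We need a set of size $t$ on which some $f_\alpha$ is nearly $\ln i(F)$ or larger. We first construct such sets without control of their size. The construction is local, so the size changes in small steps as $\alpha$ decreases, and it must pass through $t$.

The proof draws on several known ideas. Exposing a random object in a random order goes back to Radhakrishnan's proof of Br\'egman's theorem \cite{Ra}. The set $T$ is built and analysed as in the local ratio method of Bar-Yehuda and Even \cite{BE}, and the potential $V$ in Section \ref{secgame} is modelled on the Caro--Wei bound \cite{Ca,We}. The reduction to Theorem \ref{sparse} is the peeling argument of \cite{KW,LO,FW2}. The main new point is to let each vertex choose the speed at which it is revealed. This separates the vertices from each other, and leaves a deterministic game played by a single vertex.

\medskip
\noindent{\bf Organization:} Section \ref{seccount} proves both theorems, assuming that this game can be won. Section \ref{secgame} gives the winning strategy. It uses a number of inequalities between explicit elementary functions. We state these and tabulate the critical values, but omit the routine calculus. Section \ref{secend} has concluding remarks. We write $z_+=\max(z,0)$.

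\section{Counting cliques in graphs with no $K_t$-subdivision}\label{seccount}

The first subsection deals with $d=1$ and $d=2$. The next two deal with $\alpha\le2/9$, that is, with $d\ge2.29\ldots$. We then deduce the theorems.

\subsection{Graphs of maximum degree three}

Given an ordering of the vertices, let $b(v)$ be the number of neighbours that precede $v$.

\begin{lem}\label{cubic}
Every graph $F$ of maximum degree at most three has an ordering such that, for both $d=1$ and $d=2$,
\[
\ln i(F)\le\ln2+\frac{L}{d+1}\sum_v\bigl(1+(d-b(v))_+\bigr).
\]
\end{lem}

\begin{proof}
Let $z=3^{-1/3}$ and $y=3^{-2/9}$. Give an ordering the two weights $\prod_vz^{1+(1-b(v))_+}$ and $\prod_vy^{1+(2-b(v))_+}$. We find a list of $i(F)$ orderings whose total weights $w_1,w_2$ are both at most $1$. The two weights of some member then sum to at most $2/i(F)$, which proves the lemma.

We use induction. We also show that $w_2\le0.94$ if $F$ has a leaf, and that $w_2\le0.97$ if $F$ has adjacent vertices of degrees two and three. In each case $i(F)$ is a sum of terms $i(F-X)$. We take the list for each $F-X$ and append $X$ to its orderings, beginning with a largest independent set of vertices that have no neighbour outside $X$, followed by any other vertices with no neighbour outside $X$.

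Suppose that $v$ is a leaf with neighbour $u$. If $u$ has degree two, call its other neighbour $w$. All possibilities are listed below. In the fourth row we use that $w$ is a leaf of $F-u-v$.
\[
\begin{array}{l|l|l|l}
&i(F)&w_1\le&w_2\le\\\hline
\deg u=1&3i(F-u-v)&3z^3&3y^5\\
\deg u=3&2i(F-u-v)+i(F-N[u])&2z^3+z^5&2y^4+y^7\\
\deg w=1&5i(F-N[u])&5z^5&5y^7\\
\deg w=2&2i(F-u-v)+i(F-N[u])&2z^3+z^4&1.88y^4+y^6\\
\deg w=3&3i(F-N[u])+2i(F-v-N[w])&3z^4+2z^7&3y^6+2y^9
\end{array}
\]
Each row gives $w_1\le1$ and $w_2\le0.94$.

Now suppose that there is no leaf. For a vertex $v$ of degree three, the identity $i(F)=i(F-v)+i(F-N[v])$ gives $w_1\le z+z^5<1$. If $v$ has a neighbour of degree two, it gives $w_2\le0.94y+y^6<0.97$. If there is no such $v$, every component is regular. Deleting a vertex from a cubic component other than $K_4$ leaves adjacent vertices of degrees two and three, so $w_2\le0.97y+y^6<1$.

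A component $K_1$ multiplies the weights by $2z^2$ and $2y^3$, and a component $K_4$ multiplies them by $5z^5$ and $5y^7$. These factors are below $1$. For a cycle $C_j$, put a maximum independent set first. The factors are $i(C_j)z^{\lfloor3j/2\rfloor}\le i(C_j)y^{2j}$. They are below $1$ for $j=3,4$, and hence for all $j$, because $i(C_j)$ satisfies the Fibonacci recurrence and $y^2+y^4<1$.
\end{proof}

\subsection{A game for one vertex}

Let $0<\alpha\le2/9$ and $\alpha_0=L/4$. Define
\[
\Lambda(a)=-\tfrac19\ln\bigl(1-(e^{3a}-1)^2\bigr)\quad(0\le a\le\alpha_0),\qquad h=\Lambda(\min(\alpha,\alpha_0)),\qquad s=(\alpha-\alpha_0)_+.
\]
Then $0<h<\alpha$. Put $A(\lambda)=\Lambda^{-1}(\lambda)+s$ for $0\le\lambda\le h$, and $A(\lambda)=\alpha$ for $h\le\lambda\le\alpha$. This function is nondecreasing in $\lambda$ and continuous in $(\alpha,\lambda)$. Primes denote derivatives in $\lambda$.

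\medskip
\noindent{\bf The game.} Time $\lambda$ runs down from $\alpha$ to $0$. An adversary announces an integer \emph{degree} $D\ge0$, which may be lowered at any moment but never raised. Knowing only the past and present, the player chooses an integer \emph{threshold} $k\ge1$, which may be changed finitely often. Set
\begin{equation}\label{gc}
(g,c)=\Bigl(\frac k2,\frac{k+D}2\Bigr)\ \text{ if }\lambda>h,\qquad (g,c)=\Bigl(k-\frac D2,\,k\Bigr)\ \text{ if }\lambda\le h.
\end{equation}
Two quantities start at $W=\omega$ and $\mu=1$, and decrease according to
\[
W'=c,\qquad \mu'=(g+A')e^{W+A(D+1)}.
\]
The player must keep $(k-1)\lambda\le W$ and $g+A'\ge0$. The player wins as soon as
\begin{equation}\label{win}
\mu\le(e^A-1)e^{W+AD}.
\end{equation}

\begin{lem}\label{game}
For every $0<\alpha\le2/9$ the player has a winning strategy, with thresholds at most $\lceil L/h\rceil$.
\end{lem}

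We prove this in Section \ref{secgame}. The following lemma is the reason for the choice \eqref{gc}.

\begin{lem}\label{dom}
Suppose that each vertex $v$ of a graph has degree at most $D_v$, and that each $v\notin T$ has at least $k_v$ neighbours in $T$. Define all pairs $(g_v,c_v)$ by the same one of the two formulas in \eqref{gc}. Then $\sum_vg_v\le\sum_{v\in T}c_v-e(T)$.
\end{lem}

\begin{proof}
We may assume that $D_v$ is the degree of $v$. Counting the edges that leave $T$ gives $\sum_vk_v\le\sum_{v\in T}(k_v+D_v)-2e(T)$, which is the first case. For the second, subtract the inequality $\frac12\sum_vD_v\ge\sum_{v\in T}D_v-e(T)$.
\end{proof}

\subsection{The revealing process}

Let $F$ have $N$ vertices and maximum degree at most $\Delta$. Fix a proper colouring with $\Delta+1$ colours. We always run through the vertices one colour class after another. Let $I$ be a uniformly random independent set, and give each $v\in I$ an independent uniform label in $(0,1]$. Fix a large integer $R$. Each vertex is assigned a parameter $\alpha$, and plays its own copy of the game using the strategy of Lemma \ref{game}. Write $\lambda_i=(1-i/R)\alpha$.

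\medskip
\noindent{\bf Revealing process.} In each round $i=0,1,\dots,R$, every vertex $v$ that is still present takes a turn. Let $D_i$ be its current degree.

In round $0$ the turn is \emph{final} if \eqref{win} holds at the start of the game with $D=D_0$. Otherwise nothing happens and $\mu_0=1$. In round $i\ge1$, the vertex continues its game from $\lambda_{i-1}$ to $\lambda_i$ with $D=D_i$. The turn is final if the game is won in this interval. If it is not, let $\mu_i$ be the new value of $\mu$, and let $k_i$ be the largest threshold used in the interval. For a final turn put $\mu_i=0$.

If $v\in I$ and its label exceeds $\mu_i$, then $v$ is \emph{revealed}, and we delete it together with its neighbours. If the turn is final and $v$ is not revealed, we delete $v$ alone. Let $F_i$ be the graph left after round $i$. By Lemma \ref{game}, $F_R$ is empty, and all of $I$ is revealed.

Now build $T$, starting from the empty set, as follows for $i=R,\dots,1$. Run through $F_i$, and add each vertex that has fewer than its own $k_i$ neighbours in the current set. Call the result $T_i$. Then add the vertices revealed in round $i$. At the very end add the set $J$ of vertices revealed in round $0$.

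\begin{lem}\label{process}
Given $\Delta$ and small $\eta,\beta>0$, there are $R$, $K$ and $\delta>0$ such that the following hold for parameters in $[\beta,2/9]$. The implied constants are absolute.
\begin{enumerate}
\item[(a)] For fixed $I$ and labels, changing the parameter of one vertex changes $|T|$ by at most $K$.
\item[(b)] If all parameters are within $\delta$ of $\alpha\in[\beta,2/9]$, then $\ln i(F)\le f_\alpha(T)+O(\eta N)$ with probability at least $1-e^{-\eta N}$.
\item[(c)] If all parameters equal $2/9$, then $F_0$ has maximum degree at most three, and with probability at least $1-e^{-\eta N}$,
\[
\ln i(F)\le\ln i(F_0)+L|J|+\tfrac29(N-|F_0|-|J|)+O(\eta N).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The construction has $O(R\Delta)$ steps, and in each step information travels a bounded distance. This gives (a).

For (b), consider one vertex, and suppose first that its parameter is $\alpha$. Let $A_i,W_i$ be the values of $A,W$ at $\lambda_i$. The index $-1$ also refers to the start of the game. For a non-final turn in round $i\ge1$, let $g_i,c_i$ be the integrals of $g,c$ over $[\lambda_i,\lambda_{i-1}]$, and put $p_i=g_i+A_{i-1}-A_i+\eta/R$. For a final turn put $p_i=1-e^{-A_{i-1}-\eta}$. The functions $g,c$ are bounded and $A$ is uniformly continuous. So for large $R$, non-final turns satisfy
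\begin{equation}\label{e1}
0<p_i<\eta,\qquad (k_i-1)\lambda_i<W_i+\eta,
\end{equation}
and both kinds of turn satisfy
\begin{equation}\label{e2}
\mu_{i-1}-\mu_i<p_i\exp\bigl(W_{i-1}+A_{i-1}(D_i+1)+\eta\bigr).
\end{equation}
For a non-final turn, \eqref{e2} follows from the formula for $\mu'$. For a final turn it follows from \eqref{win}.

Once $R$ is fixed, these inequalities hold with a margin that is uniform in $\alpha$. Suppose now that the vertex has a parameter within $\delta$ of $\alpha$. Keep its values $\mu_i$, and keep its threshold and degree as functions of the fraction of time elapsed. Recompute $\lambda_i,A_i,g_i,c_i,p_i$ and $W_i=\omega-c_1-\dots-c_i$ using $\alpha$. If $\delta$ is small, then \eqref{e1} and \eqref{e2} remain true.

The \emph{history} of the process records which turns reveal a vertex. It determines $I$, and its probability is $i(F)^{-1}\prod(\mu_{i-1}-\mu_i)$, the product being over the revealing turns. Compare this with the distribution in which each turn reveals its vertex with probability $p_i$. With probability at least $1-e^{-\eta N}$, the true probability of the history is at least $e^{-\eta N}$ times its probability in this second distribution. In that case
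\[
\ln i(F)\le\sum_{\text{revealing turns}}\ln\frac{\mu_{i-1}-\mu_i}{p_i}-\sum_{\text{other turns}}\ln(1-p_i)+\eta N,
\]
where idle turns in round $0$ are omitted.

Suppose that $v$ is deleted in round $j$. Its non-final, non-revealing turns contribute at most $\sum_{1\le i<j}g_i+\alpha-A_{j-1}+O(\eta)$. A final non-revealing turn contributes $A_{j-1}+\eta$. By \eqref{e2}, a revealing turn contributes at most $W(v)+\eta$, where $W(v)=W_{j-1}$, plus $A_{j-1}$ for each vertex it deletes. The terms $A_{j-1}$ cancel, so
\begin{equation}\label{count}
\ln i(F)\le\alpha N+\sum_{i\ge1}\sum_{v\in F_i}g_i(v)+\sum_{v\in I}W(v)+O(\eta N).
\end{equation}

Apply Lemma \ref{dom} to $T_i$ in $F_i$ and integrate over the round. This gives
\[
\sum_{v\in F_i}g_i(v)\le\sum_{v\in T_i}c_i(v)-(\lambda_{i-1}-\lambda_i)e(T_i).
\]
Sum over $i$, and charge each edge of $T$ to the endpoint that was added later. A revealed vertex creates no edge when it is added, and contributes $\omega-W(v)$ to the right side. A vertex added while running through $F_i$ creates $b\le k_i-1$ edges. By \eqref{e1} it contributes $\omega-W_i-(\alpha-\lambda_i)b\le\omega-\alpha b+\eta$. Hence the two sums in \eqref{count} total at most $\omega|T|-\alpha e(T)+\eta N$. This proves (b).

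For $\alpha=2/9$, condition \eqref{win} holds at the start whenever $D\ge4$. So $F_0$ has maximum degree at most three. The history of round $0$ has probability $i(F_0)/i(F)$, and the comparison above, applied to this round only, gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{sparse}}

Suppose that the conclusion fails. Apply Lemma \ref{process} with $\beta=\eps/4$ and with $\eta$ much smaller than $\eps$. Call a set $X$ \emph{small} if $|X|<t$, and \emph{good} if $f_\alpha(X)\ge Lt+\eps N/2$ for some $0<\alpha\le L/2$. No good set has size between $t$ and $t+K$, since each of its $t$-subsets would span at most $N-t-\eps N$ edges. Consequently, if a sequence of good sets starts with a small set and its sizes change by at most $K$ at each step, then all its members are small.

Begin with all parameters equal to $2/9$. Lower them one vertex at a time to a common value at most $\delta$ smaller, and repeat until all equal $\beta$. This gives $O(N)$ assignments. We can therefore fix $I$ and the labels so that (c) holds, and (b) holds for every assignment. We obtain good sets $T^{(0)},\dots,T^{(m)}$ whose sizes change by at most $K$ at each step. The last one is not small, as otherwise $f_\beta(T^{(m)})\le Lt+\beta N$. It remains to show that $T^{(0)}$ is small.

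Order $F_0$ by Lemma \ref{cubic}. Start with $J\cup\{v:b(v)=0\}$, which is independent and hence small. Add the vertices with $b(v)=1$ one at a time, and then those with $b(v)=2$. For $X\subseteq F_0$ we have $e(J\cup X)\le\sum_{v\in X}b(v)$. So by (c) and Lemma \ref{cubic} all these sets are good, with $d=1$ in the first stage and $d=2$ in the second. Thus $J\cup(F_0\setminus S)$ is small, where $S=\{v:b(v)=3\}$ is an independent set of vertices of degree three in $F_0$.

Write $T^{(0)}=J\cup(F_0\setminus S_1)$, and suppose that it is not small. There is then $S_2\subseteq S$ with $|S_2|\ge|S_1|$ such that $X=J\cup(F_0\setminus S_2)$ has size $t$. Deleting $S_2$ removes $3|S_2|$ edges, while deleting $S_1$ removes at most $3|S_1|$. As $3\alpha>\omega$ for $\alpha=2/9$, we get $f_{2/9}(X)\ge f_{2/9}(T^{(0)})$. So $X$ is a good set of size $t$, a contradiction. \qed

\subsection{Proof of Theorem \ref{main}}

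Let $G$ have no $K_t$-subdivision. By \cite{BT,KS}, every subgraph of $G$ has a vertex of degree $O(t^2)$. So it suffices to show that $\ln i(F)\le Lt+o(t)$ whenever $F$ is the complement of an induced subgraph of $G$ on $O(t^2)$ vertices.

Let $F'$ be an induced subgraph of $F$ with $N$ vertices and maximum degree $D$. Every $t$-set $T$ in $F'$ satisfies
\begin{equation}\label{nosub}
e(T)>\max(0,N-t-2D).
\end{equation}
Indeed, in $G$ any two vertices of $T$ have at least $N-t-2D$ common neighbours outside $T$. If \eqref{nosub} failed, we could greedily join the nonadjacent pairs by disjoint paths of length two. A random $t$-set spans at most $Dt^2/(2N)$ edges on average. Hence $D\ge\min(N/8,N^2/(2t^2))$ if $N\ge2t$.

Fix a large $\Delta$. While the current graph $F'$ has maximum degree $D>\Delta$, pick a vertex $v$ of degree $D$ and branch into $F'-v$ and $F'-N[v]$. Then $i(F)$ is the sum of $i(F')$ over the leaves of the resulting tree. Give the two branches probabilities $D/(D+1)$ and $1/(D+1)$. The negative logarithm of either is at most $(\ln D)/D$ per deleted vertex. With $D_N=\max(\Delta,\min(N/8,N^2/(2t^2)))$, the logarithm of the number of leaves is therefore at most
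\[
\sum_{N\le|F|}\frac{\ln D_N}{D_N}=O\Bigl(\frac{t\ln\Delta}{\sqrt\Delta}+\ln^2t\Bigr).
\]
For large $t$, each leaf $F'$ has $N\le2t\sqrt\Delta$ vertices. By \eqref{nosub} and Theorem \ref{sparse} with $\eps=1/\Delta$, it has $\ln i(F')\le Lt+2t/\sqrt\Delta$. (This is trivial if $N$ is bounded.) Since $\Delta$ is arbitrary, the theorem follows. \qed

\section{Winning the game}\label{secgame}

We now prove Lemma \ref{game}. Put
\[
x=e^\alpha,\qquad \ell=e^{W+A}-1-\mu,\qquad P(W)=1.1(1-12s)(3h-W)_+^{3/2}.
\]
Condition \eqref{win} can be rewritten as $\ell\ge e^W\bigl(1-(e^A-1)(e^{AD}-1)\bigr)-1$. In particular, the game is won if
\begin{equation}\label{win0}
\ell\ge0\quad\text{and}\quad1-e^{-W}\le(e^A-1)(e^{AD}-1).
\end{equation}

\subsection{The endgame}

\begin{lem}\label{endgame}
Suppose that at time $h$ we have $W\ge2h$ and $\ell\ge P(W)$. If $\alpha>0.17$, suppose also that $D\le3$. Then the player can win.
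\end{lem}

\begin{proof}
Play $k=\lceil W/\lambda\rceil$. Since $W'=k$, the threshold changes at most once and is always at least $2$. If $k=2$ is used, then $W=2\lambda$ from then on, and this begins at $\lambda=3h-W(h)$.

Let $a=\Lambda^{-1}(\lambda)$ and $w=e^a$, so that $e^{-9\lambda}=1-(w^3-1)^2$. For $0<a\le\alpha_0$ we have the one-variable inequalities
\begin{gather}
4\lambda\le(w-1)(w^6-1),\qquad 1-e^{-3\lambda}\le(w-1)(w^4-1)\ \text{ if }a\le0.17,\label{i1}\\
e^{2\lambda}\bigl(1-(w-1)(w^3-1)\bigr)\le1+0.58\lambda^{3/2},\qquad \tfrac34e^{2\lambda}w(w^2-1)\le1.65\sqrt\lambda.\label{i2}
\end{gather}
Put $H(D)=D/(2(1-w^{-D}))$. Its derivative in $D$ lies between $1/4$ and $1/2$. Differentiating $\Lambda$ gives $A'=H(3)-3>0.54$. We have $\ell'=e^{W+A}B$, where
\[
B=k+A'-(k+A'-D/2)e^{AD}.
\]
If $D=0$, then $B=0$. Otherwise, replacing $e^{AD}$ by $w^D$ turns $B$ into $B_0=(w^D-1)(H(D)-H(3)+3-k)$.

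Suppose that $k\ge3$ and $\ell\ge0$. If $B_0\le0$, then $g+A'\ge0$ and $B\le0$, so $\ell$ does not decrease as play continues. If $B_0>0$, then $D\ge2k-2$. As $W\le k\lambda$, condition \eqref{win0} then follows from the first inequality of \eqref{i1} when $k\ge4$, and from the second when $k=3$.

Suppose that $k=2$. We claim that $\ell\ge1.1(1-12s)\lambda^{3/2}$, which holds when this stage begins. If $D\ge3$, then the claim and \eqref{i2} give a win, since $s<0.0392$. If $D=2$, then $B_0\le\frac34(w^2-1)\le\frac13$ and $(1+A')w^2=2+A'-B_0\ge2.2$. Hence
\[
B\le B_0-4.4s\le\tfrac34(w^2-1)(1-13s).
\]
The last bound also holds for $D=1$, where $B\le(w-1)/2$. So \eqref{i2} gives $\ell'\le1.65(1-12s)\sqrt\lambda$, and the claim is maintained.

If play reaches $\lambda=0$, then $W=0$ and $\ell\ge0$, so \eqref{win0} holds.
\end{proof}

\subsection{The opening}

The player starts with $k=\lceil d\rceil\ge3$, and lowers $k$ by one whenever $W$ falls to $(k-1)\lambda$. The \emph{opening} stops when $\lambda=h$ or $W=2\lambda$. We assume that the game has not been won by then. On the possible stopping points, define
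\[
M(W,h)=xe^W-1-P(W),\qquad M(2\lambda,\lambda)=M(2h,h)+\tfrac12x^3(e^{2\lambda}-e^{2h}).
\]

\begin{lem}\label{stop}
Suppose that $\mu\le M(W,\lambda)$ when the opening stops. If $W=2\lambda$, suppose also that $\mu\le(x-1)x^3e^W$. Then the player can win.
\end{lem}

\begin{proof}
Let $W=2\lambda$. If $D\ge3$, the game is won. Otherwise play $k=2$ until time $h$. Then $W\ge2\lambda$ throughout, and $d\mu/d(e^W)=2x^{D+1}/(2+D)\ge x^3/2$. So we arrive with $\mu\le M(W,h)$, and Lemma \ref{endgame} applies.

Let $\lambda=h$. Lemma \ref{endgame} applies unless $\alpha>0.17$ and $D\ge4$. In that case the degree has always been at least $4$, so $W\le\omega-\frac72(\alpha-h)$. This is at most $0.197$ for $\alpha\le0.174$, and at most $0.208$ for larger $\alpha$. In both ranges \eqref{win0} holds.
\end{proof}

We bound $\mu$ in two ways. The first is for openings in which the threshold hardly falls.

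\begin{lem}\label{shallow}
Suppose that the opening stops at $\lambda=h$, and that its last threshold is $k>d-1$. If $k\ge4$ or $d\le3.5$, then $\ell\ge0$. If $k=3$, $3\le d\le3.5$ and $W\ge3h-0.036$, then $\ell\ge P(W)$.
\end{lem}

\begin{proof}
Let $\zeta=\alpha+W-\ln(1+\mu)$, which starts at $\zeta_0=L-\ln2>0.03926$. Measure time by $u=(\alpha-\lambda)/(2\alpha)$, which runs from $0$ to $U=(\alpha-h)/(2\alpha)$. Put $\psi(z)=z-1-\ln z$ and
\[
\Theta_k=(1-e^{-U})\Bigl(\psi(\alpha k)-\frac{(d-k)_+\alpha}{3U}\Bigr).
\]
For $d\le3.5$ we have $\Theta_3<0.035$, the maximum being $0.0347\ldots$ at $d=3$. For $k\ge4$ and $|d-k|\le1$ we have $\Theta_k<0.039$. To see this, replace $U$ by its upper bounds $0.385$, $0.401$, $0.423$, $0.5$, valid for $d\le4.5$, $5$, $6$, $\infty$ respectively. The expression is then convex in $\alpha$ on each side of $d=k$, so only endpoints need checking.

We claim that $\zeta(U)\ge e^U(\zeta_0-\Theta_k)$. While the threshold is $k$, the inequality $e^z\ge1+z$ gives
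\[
\frac{d\zeta}{du}=\alpha ke^{\zeta+\alpha D}-\alpha(k+D)\ge\zeta-\psi(\alpha k).
\]
This proves the claim if $k=\lceil d\rceil$. It also shows that $\zeta\ge0$ as long as the first threshold is in use.

Otherwise the first threshold is $k+1$. While it is in use, apply the tangent bound $e^z\ge\frac43(1+z-\ln\frac43)$. Since $\alpha\ge L/(k+2)$, we have
\[
\alpha(k-4)+1+\ln(\alpha(k+1))+3\ln(1+1/k)>1.17>4\ln\tfrac43,
\]
and it follows that $d\zeta/du\ge\zeta-\psi(\alpha k)+\alpha(D+1-k)/3$. The extra term is nonnegative and nonincreasing. Its integral is $(d-k)\alpha/3$, because $W-k\lambda$ falls from $(d-k)\alpha$ to $0$. Extend it by zero to $[0,U]$, multiply by $e^{-u}$ and integrate. Chebyshev's integral inequality gives the claim.

Hence $\ell=xe^W(1-e^{-\zeta})\ge0$. In the last case of the lemma, $\alpha+W+U\ge0.62$ and $\zeta\ge0.00426e^U$. So $\ell>0.0078>1.1\cdot0.036^{3/2}$.
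\end{proof}

For the second bound, define
\[
V(W,\lambda)=\sum_{j\ge0}(W-j\lambda)_+,\qquad V_0=V(\omega,\alpha),\qquad \phi=\min_{m\in\mathbb N}\frac{x^m}m,\qquad Y(W)=\frac{e^\omega-e^W}{\omega-W}.
\]
Note that $V_0\ge(d+1)\omega/2$ and $\phi\ge e\alpha$.

\begin{lem}\label{deep}
Suppose that the opening stops at $(W,\lambda)$ with last threshold $k$.
\begin{enumerate}
\item[(a)] If $W\le k\lambda$, then $1-\mu\ge\phi Y(W)(V_0-V(W,\lambda))$.
\item[(b)] If $W\le k\lambda$ and $d\le3$, then $1-\mu\ge\frac1{10}x^4Y(W)\bigl(3(\omega-W)+V_0-V(W,\lambda)\bigr)$.
\item[(c)] If $W>k\lambda$, then $1-\mu\ge\theta\phi Y(W)(V_0-\frac{k+1}2W)$, where $\theta=\min(1,\frac{2k}{k+1}x^{1-k})$.
\end{enumerate}
\end{lem}

\begin{proof}
While the threshold is $j$, put
\[
r=\frac{jx^{D+1}}{j+D},\qquad p=\frac{j(D+1)}{j+D}.
\]
Then $d\mu/dW=re^W$ and $r\ge\phi p$. The quantity $jW-\binom j2\lambda$ is continuous when the threshold changes, equals $V$ when $W\le j\lambda$, and has derivative $p$ with respect to $W$. As $p$ is nondecreasing in both $j$ and $D$, it never increases during play. Chebyshev's inequality gives $\int pe^W\,dW\ge Y\int p\,dW$, and (a) follows.

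If $d\le3$, then $j=3$ and $6/5\le x\le5/4$. So $x^{D-3}\ge1+(D-3)/5$ for all integers $D$. This says that $r\ge x^4(3+p)/10$, and (b) follows in the same way.

In (c), the degree drops below $k$ at some moment. The threshold is already $k$ then, and $W\le k\lambda$, so $V\le\frac{k+1}2W$. Before this moment $p\ge\frac{k+1}2$. Afterwards $r\ge k\phi x^{1-k}\ge\theta\phi\frac{k+1}2$. Replace $p$ by $\frac{k+1}2$ from this moment on, and argue as in (a).
\end{proof}

\subsection{Proof of Lemma \ref{game}}

Let $\Psi(W,\lambda)$ and $\Psi^*(W,\lambda)$ be the bounds in Lemma \ref{deep}(a) and (b), each with $M(W,\lambda)$ added. Let
\[
E(W)=\phi Y(W)\bigl(V_0-\tfrac32W\bigr)+(x-1)x^3e^W.
\]
Where these bounds apply, the first hypothesis of Lemma \ref{stop} follows from $\Psi\ge1$ or $\Psi^*\ge1$, and the second follows from $E\ge1$.

We have $(\omega-W)\,dY/dW=Y-e^W$. So for $q\le(d+1)/2$,
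\begin{equation}\label{mono}
\frac{d}{dW}\,Y(W)(V_0-qW)\ge-qe^W.
\end{equation}
As $\phi\le x^3/3$, it follows that $\Psi(2\lambda,\lambda)$ is nondecreasing in $\lambda$. Next, $\frac{2k}{k+1}x^{1-k}$ is log-concave in $k$. Evaluating it at $k=1$ and $k=d-1$ shows that, for $k\le d-1$, we have $\theta=1$ if $d\le25$, and $\theta\ge2e^{-L}$ always. Also $\theta=1$ if $k=3$ and $d\ge3.5$.

\medskip
\noindent{\bf Case 1: $d\ge9$.} Let $\kappa=eL/2$ for $d\le25$ and $\kappa=Le^{1-L}$ otherwise. Then
\begin{equation}\label{large}
\kappa(e^\omega-1)+x-1>1.004,
\end{equation}
the worst values being at $d=9$ and as $d\downarrow25$.

Suppose that the opening stops at $\lambda=h$. By Lemma \ref{shallow} we may assume $k\le d-1$. Lemma \ref{deep} then gives $1-\mu\ge\kappa(e^\omega-e^W)$. Since $P<0.001$, \eqref{large} yields $\mu\le M$. The same computation gives $\Psi(2h,h)>1$, and hence $\Psi>1$ on the whole line $W=2\lambda$. Finally, for $W\le2\alpha$ we have $\frac{eL}2\omega Y(W)\ge\frac{eL}2(e^\omega-1)+0.41W$ and $Y(W)\le1.52$. Therefore
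\[
E(W)\ge\kappa(e^\omega-1)+x-1+3\alpha^2+(0.41-6.2\alpha)W>1.
\]

\medskip
\noindent{\bf Case 2: $3\le d\le9$.} We check the first hypothesis of Lemma \ref{stop} here and in Case 3, and the second at the end. Put $W^+=3h-0.036$ if $d<3.5$, and $W^+=\max(3,\lfloor d\rfloor-1)h$ otherwise. By Lemma \ref{shallow}, Lemma \ref{deep}(c) and \eqref{mono}, it suffices to show that $\Psi(W,h)\ge1$ for $2h\le W\le W^+$. The values at the endpoints are given below, to four decimals. The last two columns are used later.
\[
\begin{array}{c|cc|cc|cc}
d&\alpha&h&\Psi(2h,h)&\Psi(W^+,h)&\overline W&E(\overline W)\\\hline
3&0.18310&0.08529&1.0040&1.0011&0.214&1.0028\\
3.5&0.16276&0.05607&1.0136&1.0145&0.181&1.0131\\
4&0.14648&0.04035&1.0011&1.0065&0.153&1.0028\\
5&0.12207&0.02418&1.0037&1.0040&0.153&1.0036\\
6&0.10463&0.01624&1.0083&1.0070&2\alpha&1.0069\\
7&0.09155&0.01169&1.0115&1.0098&2\alpha&1.0190\\
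8&0.08138&0.00884&1.0157&1.0140&2\alpha&1.0289\\
9&0.07324&0.00692&1.0194&1.0178&2\alpha&1.0362
\end{array}
\]
As a function of $W$, $\Psi(W,h)$ is concave on $[2h,3h]$. Larger $W$ occur only for $d\ge5$, where $h<0.025$. There the second derivative is below $2$ between multiples of $h$, and the first derivative drops by $\phi Y>0.28$ at each multiple. So the values at multiples of $h$ form a concave sequence, and less than $0.0002$ is lost in between.

Between consecutive rows, $\Psi(2h,h)$ and $\Psi(W^+,h)$ are concave in $\alpha$. Indeed, for $j\le d\le j+1$ the function $V_0$ is linear in $\alpha$ with slope $-\binom{j+2}2$, and the second derivative is dominated by the negative term $2\,\partial_\alpha(\phi Y)\,\partial_\alpha(V_0-V)$. The corners of $\phi$ are concave as well. The table therefore gives $\Psi>1$ throughout.

\medskip
\noindent{\bf Case 3: $d\le3$.} Here $k=3$ and $h=\Lambda(\alpha_0)$. Lemma \ref{shallow} handles stopping points $(W,h)$ with $W\ge3h$. The others lie on the path that runs from $(3h,h)$ to $(2h,h)$ and then up the line $W=2\lambda$. We use $\Psi^*$ up to a point $X$ of this path, and $\Psi$ beyond it. The point $X$ is given in the next table, and is linear in $\alpha$ between rows.
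\[
\begin{array}{c|c|ccc|cc|cc}
\alpha&X&\Psi^*(3h,h)&\Psi^*(2h,h)&\Psi^*(X)&\Psi(X)&\Psi(2h,h)&\overline W&E(\overline W)\\\hline
\alpha_0&(3h-0.05,h)&1.0092&&1.0020&1.0029&1.0040&0.214&1.0028\\
0.195&(2h,h)&1.0123&1.0029&1.0029&1.0039&1.0039&0.257&1.0076\\
2/9&(0.3,0.15)&1.0119&1.0254&1.0078&1.0039&&0.355&1.0019
\end{array}
\]
The function $\Psi^*$ is concave on both legs of the path. The function $\Psi$ is concave on the first leg and nondecreasing on the second. So only the points in the table matter. Their values are concave in $\alpha$ on $[0.195,2/9]$. On $[\alpha_0,0.195]$ their second derivatives are below $50$, which loses less than $0.001$. Hence $\mu\le M$.

\medskip
It remains to show, for $d\le9$, that $E(W)\ge1$ if the opening stops with $W=2\lambda$. Let $\overline W$ be as in the tables, linear in $\alpha$ between rows. We claim that $W\le\overline W$. This is trivial for $d\ge6$.

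Suppose that the initial degree is less than $m$, where $m\ge4$. All thresholds are at most $m$, as otherwise the line $W=2\lambda$ is never reached. So during the opening $(mW-V)'=\frac12\bigl(mD+k(m-1-D)\bigr)\le\binom m2$. Integrating, we get
\[
\tfrac14(m-2)(m-3)W\le\tbinom m2\alpha-m\omega+V_0.
\]
The game was not won at the start, so by \eqref{win} we may choose $m$ as follows.
\[
\begin{array}{c|ccccccccc}
\alpha\ge&0.2213&0.1975&0.1792&0.1647&0.1528&0.1428&0.1343&0.1204&0.1046\\\hline
m&4&5&6&7&8&9&10&12&16
\end{array}
\]
With the least permitted $m$, the resulting bound on $W$ is piecewise linear in $\alpha$, and it lies below $\overline W$. This proves the claim.

Finally, $E$ is concave on $[2h,2\alpha]$, and $E(2h)>1.01$. The function $E(\overline W)$ is concave in $\alpha$ between consecutive rows, for the same reason as in Case 2. So the tables give $E>1$ on $[2h,\overline W]$. Lemma \ref{stop} completes the proof. \qed

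\section{Concluding remarks}\label{secend}

The margins in Section \ref{secgame} are small, and the problem itself leaves little room. The complement of a disjoint union of $4$-cycles gives a graph with no $K_t$-subdivision and $7^{3t/8-O(1)}\approx2^{1.0528t}$ cliques. This exponent is within half a percent of the optimum.

The proof makes no attempt to control the $o(t)$ term. It would be interesting to find the exact maximum for large $t$, and to decide whether the extremal graphs for subdivisions and for minors are the same.

Fox and Wei \cite{FW1} also determined the exponential constant when an arbitrary connected graph $H$ is forbidden as a minor. Their answer depends only on the order of $H$ and the matching number of its complement. The corresponding question for $H$-subdivisions is not addressed here.

\begin{thebibliography}{99}
\bibitem{BE} R. Bar-Yehuda and S. Even, A local-ratio theorem for approximating the weighted vertex cover problem, \emph{Ann. Discrete Math.} 25 (1985), 27--46.
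\bibitem{BT} B. Bollob\'as and A. Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998), 883--887.
\bibitem{Ca} Y. Caro, New results on the independence number, Technical report, Tel Aviv University, 1979.
\bibitem{FW1} J. Fox and F. Wei, On the number of cliques in graphs with a forbidden minor, arXiv:1603.07056.
\bibitem{FW2} J. Fox and F. Wei, On the number of cliques in graphs with a forbidden subdivision or immersion, arXiv:1606.06810.
\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.
\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.
\bibitem{LO} C. Lee and S. Oum, Number of cliques in graphs with a forbidden subdivision, arXiv:1407.7707.
\bibitem{NSTW} S. Norine, P. Seymour, R. Thomas and P. Wollan, Proper minor-closed families are small, \emph{J. Combin. Theory Ser. B} 96 (2006), 754--757.
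\bibitem{Ra} J. Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.
\bibitem{RW} B. Reed and D. R. Wood, A linear-time algorithm to find a separator in a graph excluding a minor, \emph{ACM Trans. Algorithms} 5 (2009), Article 39.
\bibitem{SW} R. Shi and F. Wei, Extremal number of cliques of given orders in graphs with a forbidden clique minor, arXiv:2408.12082.
\bibitem{We} V. K. Wei, A lower bound on the stability number of a simple graph, Bell Laboratories Technical Memorandum, 1981.
\bibitem{Wo} D. R. Wood, On the maximum number of cliques in a graph, \emph{Graphs Combin.} 23 (2007), 337--352.
\bibitem{Zy} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik N.S.} 24 (1949), 163--188.
\end{thebibliography}

\end{document}
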